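\documentclass[a4paper,british]{amsart}
\usepackage{babel}
\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{conjecture}[equation]{Conjecture}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\f}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\coho}[2][*]{\mathrm{H}^{#1}(#2)}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cd}{\operatorname{cd}}
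\newcommand{\GL}{\operatorname{GL}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakp}{\mathfrak{p}}

\begin{document}

\title{On Benson's regularity conjecture for $p$-adic Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove Benson's regularity conjecture for compact $p$-adic Lie groups.
The Castelnuovo--Mumford regularity of the mod-$p$ cohomology ring is at most
the dimension of the group, and equality holds in the orientable case.
The same is true of all profinite virtual Poincar\'e duality groups.
The proof replaces the group by a finite complex, and then uses the coaction
of the cohomology of central subgroups to obtain a filtration with
Cohen--Macaulay layers. Explicit bounds for the degrees of generators and
relations follow.
\end{abstract}

\maketitle

\section*{Introduction}
\noindent
Let $G$ be a compact $p$-adic Lie group of dimension~$d$, and put $k = \f$.
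The cohomology of a profinite group means continuous cohomology, and the
coefficients are~$k$ unless others are displayed.
Reducing the determinant of the adjoint representation modulo~$p$ gives a
character $\chi \colon G \rightarrow k^{\times}$, and $G$ is called
\emph{orientable} if $\chi$ is trivial. This is automatic if $p=2$ or if
$G$ is a pro-$p$ group. Our main result concerns the Castelnuovo--Mumford
regularity of the cohomology ring.

\begin{theorem}
\label{theorem:introLie}
Let $G$ be a compact $p$-adic Lie group of dimension~$d$. Then
\begin{enumerate}
\item
$\Reg \coho{G} \leq d$, with equality if $G$ is orientable;
\item
$\Reg \coho{G;\chi} = d$, whether or not $G$ is orientable.
\end{enumerate}
\end{theorem}

\noindent
Benson conjectured in~\cite{Benson:Dickson} that the cohomology ring of a
finite group has regularity zero. In the last section of~\cite{Benson:MSRI} he
extended the conjecture to compact Lie groups, to orientable virtual Poincar\'e
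duality groups and to $p$-adic Lie groups; the $p$-adic version is stated below
as Conjecture~\ref{conjecture:Benson}. Symonds~\cite{Symonds:Reg} proved the
conjecture for finite groups by bounding the regularity of the equivariant
cohomology of a smooth manifold, and he treated compact Lie groups and discrete
virtual Poincar\'e duality groups by the same means.
Kessar and Linckelmann~\cite{KeLi} deduced the analogous statements for fusion
systems and blocks. A $p$-adic group comes with no manifold to which Symonds'
theorem could be applied, and to the best of our knowledge this case has
remained open. Theorem~\ref{theorem:introLie} settles it.

Theorem~\ref{theorem:introLie} is proved as Corollary~\ref{coroll:Lie}. The
argument is built on the comodule structure which Broto and
Henn~\cite{BrHe:Central} put on the cohomology of a group with a central
elementary abelian subgroup~$E$. In his work on Carlson's depth conjecture,
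Green~\cite{Green:Depth} showed that the resulting regular sequences persist in
quotients of the cohomology ring which inherit the coaction. We apply this
principle to another supply of comodules, namely the hypercohomology of
chain complexes on which $E$ acts trivially. When a finite group acts on a
finite complex, one can arrange that filtering by the $p$-rank of the
stabilisers produces just such chain complexes. The coaction then makes each
layer Cohen--Macaulay. This both bounds the regularity of the layers and forces
the connecting maps between them to vanish. The outcome is
Theorem~\ref{theorem:complex}, a regularity bound in which smoothness plays no
part.

To apply this bound to $G$ one needs a finite complex.
Theorem~\ref{theorem:existence} provides one: for a suitable open normal
subgroup~$U$, the cochains of~$U$ are a direct summand, in the derived category
of $G/U$, of the cochains of a finite $G/U$-complex.
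\medskip

\noindent
Very little of the analytic structure is used, and we obtain the following more
general statement. It combines Theorem~\ref{theorem:duality} with
Corollary~\ref{coroll:degrees}.

\begin{theorem}
\label{theorem:introGeneral}
Let $U$ be an open normal subgroup of a profinite group~$G$. Suppose that
$\cd_p U$ is finite, and that $\coho{U}$ is a Poincar\'e duality algebra with
top degree~$d$. Then $\Reg \coho{G} \leq d$, with equality if $G$ acts trivially
on $\coho[d]{U}$.

If $d \geq 1$ and $G/U$ has a faithful complex representation of
dimension~$n$, then $\coho{G}$ has a presentation with generators in degrees at
most $n^2+d$ and relations in degrees at most $2(n^2+d)$.
\end{theorem}

\section{Regularity}
\label{section:regularity}
\noindent
Let $R$ be a connected, finitely generated, graded commutative $k$-algebra.
Notions from commutative algebra always refer to the even degree subalgebra
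of~$R$, and $\frakm$ is the ideal of positive degree elements in this
subalgebra.

\begin{definition}
For a finitely generated graded $R$-module $M$, let $a^i(M)$ be the largest
degree in which the local cohomology module $\HH^i_{\frakm}(M)$ is nonzero, or
$-\infty$ if this module vanishes. The \emph{regularity} of~$M$ is
\[
\Reg M := \max_i \left( a^i(M) + i \right) \, .
\]
\end{definition}

\begin{conjecture}[Benson]
\label{conjecture:Benson}
If $G$ is an orientable compact $p$-adic Lie group of dimension~$d$, then
$\Reg \coho{G} = d$.
\end{conjecture}

\noindent
We shall use the following standard properties without comment. Regularity does
not increase on passing to a direct summand. For a short exact sequence
$0 \rightarrow M' \rightarrow M \rightarrow M'' \rightarrow 0$ one has
$\Reg M \leq \max (\Reg M', \Reg M'')$. If $R' \rightarrow R$ is a homomorphism
of algebras as above and $M$ is finitely generated over~$R'$ too, then $M$ has
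the same local cohomology over both rings. So it has the same dimension, depth
and regularity over both.

Suppose that $\zeta = (\zeta_1, \ldots, \zeta_m)$ is a sequence of homogeneous
elements of~$R$ of positive even degrees. We write $k[\zeta]$ for the polynomial
algebra on $m$ generators of these degrees, acting on $R$-modules via
the~$\zeta_j$, and we set
\[
\sigma(\zeta) := \sum_{j=1}^m \left( \deg \zeta_j - 1 \right) \, .
\]
The next lemma is the usual description of regularity in terms of a minimal
free resolution. For generators of arbitrary degrees see
\cite[\S5]{Benson:Dickson} and \cite[\S1]{Symonds:Reg}.

\begin{lemma}
\label{lemma:Tor}
If $M$ is a finitely generated graded $k[\zeta]$-module, then
\[
\Reg M = \max \{ t - s \mid \Tor^{k[\zeta]}_s(M,k)_t \neq 0 \}
- \sigma(\zeta) \, .
\]
\end{lemma}

\section{Comodules with coefficients}
\label{section:comodules}
\noindent
Let $H$ be a finite group, and $D^b(kH)$ the bounded derived category of finite
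dimensional $kH$-modules. Complexes are graded cohomologically, with
$K[j]^t = K^{t+j}$. In particular the chain complex of a space lives in
degrees${}\leq 0$. We write $K^{\vee}$ for the $k$-linear dual of~$K$.
For $K \in D^b(kH)$ the hypercohomology $\coho{H;K}$ is a finitely generated
$\coho{H}$-module, by the Evens--Venkov theorem~\cite{Evens:book}.

The following lemma and its proof are adapted from Lemma~1.2
of~\cite{Green:Depth}, which treats quotients of $\coho{H}$ by ideals generated
by primitives. The case $K=k$ goes back to Broto and
Henn~\cite{BrHe:Central} and Carlson~\cite[Prop.~5.2]{Carlson:Problems}.

\begin{lemma}
\label{lemma:comodule}
Let $E$ be a central elementary abelian $p$-subgroup of~$H$, and let $K$ be a
bounded complex of finite dimensional $kH$-modules on each of which $E$ acts
trivially. Suppose that $\zeta$ is a sequence of classes of positive even
degrees in $\coho{H}$ which restricts to a regular sequence in $\coho{E}$.
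Then $\coho{H;K}$ is a free $k[\zeta]$-module.
\end{lemma}

\begin{proof}
Set $M = \coho{H;K}$. Since $E$ is central, the multiplication map
$\mu \colon H \times E \rightarrow H$ is a homomorphism. Since $E$ acts
trivially on~$K$, the pullback of~$K$ along~$\mu$ is equal to its pullback along
the first projection. So the K\"unneth theorem turns $\mu^*$ into a coaction
\[
\mu^* \colon M \rightarrow M \otimes \coho{E} \, ,
\]
and $\mu^*(\theta x) = \mu^*(\theta) \mu^*(x)$ for $\theta \in \coho{H}$ and
$x \in M$. Let $\theta \in k[\zeta]$ act on $M \otimes \coho{E}$ as
multiplication by $\mu^*(\theta)$. Then the coaction is $k[\zeta]$-linear.
Restriction along the inclusion $H \rightarrow H \times E$ is a
$k[\zeta]$-linear left inverse, and so $M$ is a direct summand of
$M \otimes \coho{E}$.

Now filter $M \otimes \coho{E}$ by the submodules
$M^{\geq j} \otimes \coho{E}$. We have
\[
\mu^*(\theta) \in 1 \otimes \Res^H_E(\theta)
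+ \coho[>0]{H} \otimes \coho{E} \, ,
\]
so $k[\zeta]$ acts on the subquotient $M^j \otimes \coho{E}$ through its action
on the second factor. This action is free, because $\zeta$ is regular on
$\coho{E}$. As $M$ is bounded below, the filtration is finite in each degree,
and it follows that $M \otimes \coho{E}$ is free. Hence $M$ is a projective
graded $k[\zeta]$-module which is bounded below, and such modules are free.
\end{proof}

\section{Koszul complexes and Cohen--Macaulay layers}
\label{section:Koszul}
\noindent
We recall a construction of Benson and Carlson~\cite{BeCa:Poincare}.
A class $\theta \in \coho[n]{H}$ of positive even degree is a morphism
$k[-n] \rightarrow k$ in $D^b(kH)$. Its cone $\Kos(\theta)$ has cohomology~$k$
in degrees $0$ and $n-1$, and none elsewhere. For a sequence
$\zeta = (\zeta_1,\ldots,\zeta_m)$ of such classes put
\[
\Kos(\zeta) := \Kos(\zeta_1) \otimes \cdots \otimes \Kos(\zeta_m) \, .
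\]
The top cohomology of this complex is the trivial module~$k$, in degree
$\sigma(\zeta)$. The construction commutes with restriction to subgroups.

Let $K \in D^b(kH)$ and $M = \coho{H;K}$. Filtering the tensor product of the
cones gives a spectral sequence whose first page is the Koszul complex of~$M$.
It has finitely many columns, and takes the form
\begin{equation}
\label{eqn:KoszulSS}
\Tor^{k[\zeta]}_s(M,k)_t \Longrightarrow
\coho[t-s]{H; K \otimes \Kos(\zeta)} \, .
\end{equation}
In particular
\begin{equation}
\label{eqn:KoszulFree}
\coho{H; K \otimes \Kos(\zeta)} \cong M/(\zeta)M
\quad \text{if $M$ is free over $k[\zeta]$.}
\end{equation}

\begin{lemma}
\label{lemma:layer}
Let $E$ be a central elementary abelian $p$-subgroup of~$H$, of rank~$i$. Let
$K$ be a bounded complex of $kH$-modules which is concentrated in
degrees${}\leq 0$. Suppose that each term of~$K$ is a finite direct sum of
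permutation modules $k[H/A]$, where $A$ is abelian and
$\{a \in A \mid a^p = 1\} = E$. Then $M = \coho{H;K}$ is either zero or
Cohen--Macaulay of dimension~$i$, and $\Reg M \leq 0$.
\end{lemma}

\begin{proof}
As $\coho{E}$ is finite over $\coho{H}$, there is a sequence
$\zeta = (\zeta_1,\ldots,\zeta_i)$ of classes of positive even degrees
$n_1,\ldots,n_i$ in $\coho{H}$ which restricts to a system of parameters for
$\coho{E}$. The restricted sequence is regular, because $\coho{E}$ is
Cohen--Macaulay. Moreover $E$ acts trivially on each $k[H/A]$. So $M$ is free
over $k[\zeta]$ by Lemma~\ref{lemma:comodule}.

Let $A$ be one of the subgroups which occur. The same lemma shows that
$\coho{A}$ is free over $k[\zeta]$. Since $A$ is abelian of $p$-rank~$i$, its
Poincar\'e series is $(1-t)^{-i}$. By the Eckmann--Shapiro lemma and
Eqn.~\eqref{eqn:KoszulFree} we have
\[
\coho{H; k[H/A] \otimes \Kos(\zeta)} \cong \coho{A; \Kos(\zeta)}
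\cong \coho{A}/(\zeta) \, ,
\]
and the Poincar\'e series of this space is
$\prod_j (1-t^{n_j})/(1-t)$, a polynomial of degree $\sigma(\zeta)$.

Now $K$ is an iterated extension of finitely many complexes $k[H/A][j]$ with
$j \geq 0$. The long exact sequences therefore show that
$\coho{H; K \otimes \Kos(\zeta)}$ is finite dimensional and vanishes in degrees
above $\sigma(\zeta)$. By Eqn.~\eqref{eqn:KoszulFree} this space is
$M/(\zeta)M$. So $M$ is a finitely generated free $k[\zeta]$-module with
generators in degrees at most $\sigma(\zeta)$. The first assertion follows, and
Lemma~\ref{lemma:Tor} gives the second.
\end{proof}

\noindent
The Koszul complex also supplies the lower bound that we shall need. For $K=k$
this is Benson's inequality $\Reg \coho{H} \geq 0$
\cite[Theorem~4.2]{Benson:Dickson}.

\begin{lemma}
\label{lemma:lowerBound}
Suppose that $K \in D^b(kH)$ has no cohomology in positive degrees, and that its
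cohomology in degree zero is the trivial module~$k$. Then
$\Reg \coho{H;K} \geq 0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a system of parameters for $\coho{H}$ in even degrees. Set
$L = K \otimes \Kos(\zeta)$ and $\sigma = \sigma(\zeta)$. For each simple
$kH$-module~$X$, the module $\coho{H; X^{\vee} \otimes K}$ is finitely generated
over $k[\zeta]$. So $\Ext^*_{kH}(X,L)$ is finite dimensional by
Eqn.~\eqref{eqn:KoszulSS}, and hence the minimal injective resolution of~$L$ is
bounded. Injective and projective $kH$-modules coincide, and $L$ has no
cohomology above degree~$\sigma$. Splitting off contractible summands, we see
that $L$ is isomorphic to a bounded complex $\Pi$ of projective modules with
$\Pi^j = 0$ for $j > \sigma$.

The hypercohomology of $\Pi$ is the cohomology of the complex of invariants
$\Pi^H$, and the norm map identifies $\Pi^H$ with the complex of coinvariants
$\Pi_H$. Taking coinvariants is right exact, and the cohomology of~$\Pi$ in
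degree $\sigma$ is~$k$. Therefore $\coho[\sigma]{H;L} \cong k$.
By Eqn.~\eqref{eqn:KoszulSS} there are $s,t$ with $t - s = \sigma$ and
$\Tor_s^{k[\zeta]}(\coho{H;K},k)_t \neq 0$. Now apply Lemma~\ref{lemma:Tor}.
\end{proof}

\section{Chains on a finite complex}
\label{section:complex}
\noindent
In this section $Q$ is a finite group. By a \emph{finite $Q$-complex} we mean a
finite CW-complex on which $Q$ acts by permuting the cells, in such a way that
the stabiliser of a cell fixes it pointwise. We write $C_*(Y)$ and $C^*(Y)$ for
cellular chains and cochains with coefficients in~$k$. These are complexes of
permutation $kQ$-modules.

Lemma~\ref{lemma:layer} requires abelian stabilisers and a central subgroup.
Both are obtained from Quillen's device of passing to a flag
manifold~\cite{Quillen:Spectrum}. Fix a faithful unitary representation of~$Q$
on~$\CC^n$, and let $F$ be the manifold of ordered $n$-tuples of mutually
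orthogonal lines in~$\CC^n$. Choosing an equivariant
triangulation~\cite{Illman} makes $F$ a finite $Q$-complex.

\begin{lemma}
\label{lemma:flag}
The trivial module $k$ is a direct summand of $C_*(F)$ in $D^b(kQ)$.
\end{lemma}

\begin{proof}
The ring $\coho{F}$ is generated by the first Chern classes of the tautological
line bundles, and these bundles are $Q$-equivariant. So the map from
$\HH^*_Q(F) = \coho{Q;C^*(F)}$ to $\coho{F}$ is surjective. Lifts of the
elements of a homogeneous basis are morphisms $k[-j] \rightarrow C^*(F)$ in
$D^b(kQ)$, and their sum is a quasi-isomorphism. One of the summands has $j=0$.
Now dualise.
\end{proof}

\begin{definition}
Let $Y$ be a finite $Q$-complex, and give $Z = Y \times F$ the product cell
structure. The stabiliser $Q_z$ of a point $z \in Z$ preserves each of $n$
orthogonal lines, and so it is abelian. Set
\[
E_z := \{ g \in Q_z \mid g^p = 1 \} \, , \qquad
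Z_i := \{ z \in Z \mid \text{$E_z$ has rank at least $i$} \} \, .
\]
The action of $E_z$ on the $n$ lines defines an injective homomorphism
$\phi_z \colon E_z \rightarrow (\CC^{\times})^n$. We call $(E_z,\phi_z)$ the
\emph{label} of~$z$.
\end{definition}

\noindent
Observe that $Z_i$ is the union of the fixed sets of the elementary abelian
$p$-subgroups of rank~$i$, and is therefore a $Q$-subcomplex. Also $Z_0 = Z$,
and $Z_i$ is empty for large~$i$.

\begin{lemma}
\label{lemma:strata}
The $\coho{Q}$-module $N_i := \coho{Q; C_*(Z_i,Z_{i+1})}$ is either zero or
Cohen--Macaulay of dimension~$i$, and $\Reg N_i \leq 0$.
\end{lemma}

\begin{proof}
For a fixed subgroup~$E$ the function $z \mapsto \phi_z|_E$ is locally constant
on~$Z^E$, since distinct eigenspaces of~$E$ are orthogonal. So all points of an
open cell have the same label. Let $e$ be an open cell in
$Z_i \setminus Z_{i+1}$ with label $(E,\phi)$, and let $z$ be a point of the
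closure of~$e$ which is not in~$Z_{i+1}$. Then $E_z$ contains $E$ and has
rank~$i$, so $E_z = E$. As the closure of~$e$ is a connected subset of $Z^E$, we
also have $\phi_z = \phi$. Hence there is a decomposition of chain complexes
\[
C_*(Z_i,Z_{i+1}) = \bigoplus_{(E,\phi)} K_{E,\phi} \, ,
\]
where $E$ has rank $i$ and $K_{E,\phi}$ is spanned by the cells with label
$(E,\phi)$.

The group $Q$ permutes the summands, since $E_{gz} = g E_z g^{-1}$ and
$\phi_{gz}(gxg^{-1}) = \phi_z(x)$. Because $\phi$ is injective, the stabiliser
of the label $(E,\phi)$ is precisely the centraliser $C_Q(E)$. So
$C_*(Z_i,Z_{i+1})$ is a direct sum of induced complexes
$\Ind_{C_Q(E)}^Q K_{E,\phi}$, one for each orbit of labels, and $N_i$ is the
direct sum of the corresponding modules $\coho{C_Q(E); K_{E,\phi}}$.

The stabiliser of a cell with label $(E,\phi)$ is an abelian subgroup of
$C_Q(E)$ whose elements of order dividing~$p$ form~$E$. Thus
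Lemma~\ref{lemma:layer} applies to $K_{E,\phi}$, with $H = C_Q(E)$. As
$\coho{C_Q(E)}$ is finite over $\coho{Q}$, the result follows.
\end{proof}

\begin{theorem}
\label{theorem:complex}
Let $Q$ be a finite group and $Y$ a finite $Q$-complex. Then
\[
\Reg \coho{Q; C_*(Y)} \leq 0 \, .
\]
\end{theorem}

\begin{proof}
Set $M_i = \coho{Q;C_*(Z_i)}$. We show by downward induction on~$i$ that
$\Reg M_i \leq 0$, and that $\dim \coho{Q}/\frakp \geq i$ for every associated
prime $\frakp$ of~$M_i$. For large~$i$ we have $M_i = 0$.

Assume the statement for $i+1$. The long exact sequence of the pair
$(Z_i,Z_{i+1})$ has a connecting homomorphism $N_i \rightarrow M_{i+1}$ of
degree one. Its image has dimension at most~$i$ by Lemma~\ref{lemma:strata},
whereas every nonzero submodule of $M_{i+1}$ has dimension at least $i+1$. So
the connecting homomorphism is zero, and the sequence
\[
0 \rightarrow M_{i+1} \rightarrow M_i \rightarrow N_i \rightarrow 0
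\]
is exact. Both outer terms have regularity at most zero, and so $M_i$ does too.
Each associated prime of~$M_i$ is associated to $M_{i+1}$ or to~$N_i$, and those
of the Cohen--Macaulay module $N_i$ have dimension~$i$. This completes the
induction.

Finally $C_*(Z) = C_*(Y) \otimes C_*(F)$. So Lemma~\ref{lemma:flag} shows that
$\coho{Q;C_*(Y)}$ is a direct summand of~$M_0$.
\end{proof}

\begin{remark}
If $Y$ is a smooth closed manifold on which $Q$ acts smoothly and preserves an
orientation, then Poincar\'e duality turns Theorem~\ref{theorem:complex} into
Symonds' bound $\Reg \HH^*_Q(Y) \leq \dim Y$. The general outline of the proof
is also his. He uses Duflot's filtration~\cite{Duflot:Toral}, which is studied
further by Cameron~\cite{Cameron}, and there the short exact sequences come
from the Euler classes of normal bundles. That one gets short exact sequences
without any smoothness by working with chains instead of cochains was shown for
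torus actions by Allday, Franz and Puppe~\cite{AFP}. Here the coaction does the
work of describing the layers.
\end{remark}

\section{Existence of finite models}
\label{section:existence}
\noindent
Let $G$ be a profinite group and $U$ an open normal subgroup such that
$c := \cd_p U$ is finite. Set $Q = G/U$. All $kG$-modules in this section are
discrete. Taking $U$-invariants has a right derived functor $R\Gamma(U,-)$, from
bounded below complexes of $kG$-modules to bounded below complexes of
$kQ$-modules. We put
\[
B := R\Gamma(U,k) \, .
\]
The cohomology of $B$ is $\coho{U}$. For every finite dimensional
$kQ$-module~$X$ there is an isomorphism of $\coho{Q}$-modules
\begin{equation}
\label{eqn:HS}
\coho{G;X} \cong \coho{Q; B \otimes X} \, .
\end{equation}

\subsection{A construction using the shuffle map}
Serre~\cite{Serre:Discrets} showed how to pass from a finite dimensional free
complex for a subgroup of finite index to a finite dimensional complex for the
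whole of a discrete group. We shall use a profinite form of his construction.
See~\cite{Symonds:Perm} for related complexes of permutation modules.

For a nonempty profinite set~$X$, let $C^j(X)$ be the space of locally constant
functions $X^{j+1} \rightarrow k$. With the usual alternating sum as
differential, $C^{\bullet}(X)$ is a resolution of~$k$. Write $C^{\leq \ell}(X)$
for the quotient complex obtained by replacing the terms above degree~$\ell$ by
zero.

The wreath product $W = U^Q \rtimes \Sym(Q)$ acts on the profinite set
$\Omega := U^Q$ by left multiplication and by permuting the coordinates. Choose
coset representatives $t_q \in G$ for $q \in Q$, with $t_1 = 1$. These determine
the usual continuous embedding of $G$ in~$W$, under which $g$ acts on $\Omega$
by
\[
(g\omega)_{gq} = t_{gq}^{-1} \, g \, t_q \, \omega_q \, .
\]
The coordinate $\omega \mapsto \omega_1$ is a $U$-equivariant map
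$\Omega \rightarrow U$. So each $\Omega^{j+1}$ is isomorphic as a $U$-space to
the product of $U$ with a profinite set on which $U$ acts trivially. Therefore
$C^j(\Omega)$ is a coinduced $kU$-module, and is acyclic for $U$-invariants. It
follows that
\begin{equation}
\label{eqn:acyclic}
B \cong C^{\bullet}(\Omega)^U \quad \text{and} \quad
R\Gamma(U, C^{\leq \ell}(\Omega)) \cong C^{\leq \ell}(\Omega)^U \, .
\end{equation}

\begin{lemma}
\label{lemma:truncation}
Let $\ell = c \, |Q|$. Then $k$ is a direct summand of $C^{\leq \ell}(\Omega)$
in the derived category of $kG$-modules.
\end{lemma}

\begin{proof}
For each finite $kU$-module $X$ we have
$\Ext^{c+1}_U(X,k) = \coho[c+1]{U;X^{\vee}} = 0$. Every discrete module is a
union of finite ones, so injectivity can be tested on finite modules. Hence $k$
has an injective resolution $I^{\bullet}$ over~$kU$ which vanishes above
degree~$c$. Choose a chain map of $kU$-complexes
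$\alpha \colon C^{\bullet}(U) \rightarrow I^{\bullet}$ extending the identity
of~$k$.

If $A$ is a complex of $kU$-modules then $A^{\otimes Q}$ is a complex of
$kW$-modules, with $\Sym(Q)$ permuting the factors according to the Koszul sign
rule. By the K\"unneth theorem $J := (I^{\bullet})^{\otimes Q}$ is a resolution
of the trivial module~$k$. It vanishes above degree~$\ell$.

Let $N$ be an open normal subgroup of~$G$ contained in~$U$, and let $S_N$ be the
simplicial set whose set of $j$-simplices is $(U/N)^{j+1}$. On unnormalised
chains there is the shuffle map
\[
C_*(S_N)^{\otimes Q} \rightarrow C_*(S_N^Q) \, .
\]
This is a chain map which is natural in each factor, associative and graded
commutative \cite[\S5]{EiML}. Consequently it is $W$-equivariant. Both sides are
finite dimensional in each degree. Dualising and taking the colimit over~$N$, we
obtain a $W$-equivariant chain map
\[
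\nabla \colon C^{\bullet}(\Omega) \rightarrow C^{\bullet}(U)^{\otimes Q}
\]
which extends the identity of~$k$.

The composite $\alpha^{\otimes Q} \circ \nabla \colon C^{\bullet}(\Omega)
\rightarrow J$ is zero above degree~$\ell$, and so it factors through
$C^{\leq \ell}(\Omega)$. We now have maps of $kG$-complexes
$k \rightarrow C^{\leq \ell}(\Omega) \rightarrow J$ whose composite is a
quasi-isomorphism.
\end{proof}

\subsection{Descent to a finite complex}

\begin{theorem}
\label{theorem:existence}
Let $U$ be an open normal subgroup of a profinite group~$G$, and set $Q = G/U$.
Suppose that $\cd_p U$ is finite and that $\coho{U}$ is finite dimensional. Then
there is a finite $Q$-complex~$Y$ such that $B = R\Gamma(U,k)$ is a direct
summand of $C^*(Y)$ in $D^b(kQ)$.
\end{theorem}

\begin{proof}
Apply $R\Gamma(U,-)$ to the splitting of Lemma~\ref{lemma:truncation}. In view
of Eqn.~\eqref{eqn:acyclic} this gives morphisms
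\[
B \xrightarrow{\; \iota \;} C^{\leq \ell}(\Omega)^U \xrightarrow{\; \pi \;} B
\]
in the derived category of $kQ$-modules, with $\pi\iota$ the identity.

For each open normal subgroup $N$ of $G$ contained in~$U$, the finite set
$\Omega_N = (U/N)^Q$ is a quotient $G$-set of~$\Omega$. Let $Y_N$ be the
geometric realisation of the semi-simplicial set whose $j$-simplices are the
$U$-orbits on $\Omega_N^{j+1}$ for $0 \leq j \leq \ell$, the face maps being
given by omitting a coordinate. As $Q$ acts by semi-simplicial automorphisms,
$Y_N$ is a finite $Q$-complex. Its cellular cochain complex is
$C^{\leq \ell}(\Omega_N)^U$. Since $\Omega$ is the inverse limit of
the~$\Omega_N$, we have
\[
C^{\leq \ell}(\Omega)^U = \varinjlim_N C^*(Y_N) \, .
\]

Because $\coho{U}$ is finite dimensional, $B$ is quasi-isomorphic to a bounded
above complex $\Pi$ of finitely generated projective $kQ$-modules. Morphisms in
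the derived category from $B$ to a complex~$A$ are homotopy classes of chain
maps $\Pi \rightarrow A$. If $A$ is concentrated in degrees $0,\ldots,\ell$,
then the chain maps and homotopies involve only a fixed finite set of terms
of~$\Pi$. So $\Hom(B,-)$ commutes with filtered colimits of such complexes.
Hence $\iota$ factors through $C^*(Y_N)$ for some~$N$, and we may take
$Y = Y_N$.
\end{proof}

\section{Regularity and Poincar\'e duality}
\label{section:duality}
\noindent
We keep the notation $Q = G/U$ and $B = R\Gamma(U,k)$. If $\coho{U}$ is finite
dimensional, then Eqn.~\eqref{eqn:HS} shows that $\coho{G}$ is finite over
$\coho{Q}$. So regularity may be computed over either ring. The first result of
this section needs no duality hypothesis.

\begin{theorem}
\label{theorem:dual}
Let $U$ be an open normal subgroup of a profinite group~$G$. Suppose that
$\cd_p U$ is finite and that $\coho{U}$ is finite dimensional. Then
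$\Reg \coho{Q;B^{\vee}} = 0$.
\end{theorem}

\begin{proof}
Dualising Theorem~\ref{theorem:existence}, we see that $B^{\vee}$ is a direct
summand of $C_*(Y)$ for a finite $Q$-complex~$Y$. So the regularity is at most
zero by Theorem~\ref{theorem:complex}. On the other hand $B^{\vee}$ has no
cohomology in positive degrees, and its cohomology in degree zero is
$\coho[0]{U}^{\vee} = k$. So the regularity is at least zero by
Lemma~\ref{lemma:lowerBound}.
\end{proof}

\begin{definition}
\label{definition:PD}
A finite dimensional connected graded commutative $k$-algebra~$R$ is a
\emph{Poincar\'e duality algebra with top degree~$d$} if $R^d$ is one
dimensional and multiplication $R^j \times R^{d-j} \rightarrow R^d$ is a perfect
pairing for every integer~$j$. If $\coho{U}$ is such an algebra, we write
$\chi_U \colon G \rightarrow k^{\times}$ for the character by which $G$ acts on
$\coho[d]{U}^{\vee}$.
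\end{definition}

\noindent
If $G$ has an open subgroup which is a Poincar\'e duality group of dimension~$d$
at~$p$, then every sufficiently small open normal subgroup~$U$ satisfies the
hypotheses of the next theorem.

\begin{theorem}
\label{theorem:duality}
Let $U$ be an open normal subgroup of a profinite group~$G$. Suppose that
$\cd_p U$ is finite, and that $\coho{U}$ is a Poincar\'e duality algebra with
top degree~$d$. Then $\Reg \coho{G;\chi_U} = d$ and $\Reg \coho{G} \leq d$.
In particular $\Reg \coho{G} = d$ if $\chi_U$ is trivial.
\end{theorem}

\begin{proof}
The Alexander--Whitney product on $C^{\bullet}(\Omega)^U$ is $Q$-equivariant. So
it defines a morphism $B \otimes B \rightarrow B$ in $D^b(kQ)$, and this induces
the cup product on $\coho{U}$. As $B$ has no cohomology above degree~$d$, there
is also a truncation morphism $B \rightarrow \chi_U^{-1}[-d]$. The composite of
the two is adjoint to a morphism
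\[
B \otimes \chi_U \rightarrow B^{\vee}[-d] \, ,
\]
which is a quasi-isomorphism since the cup product pairing is perfect. By
Eqn.~\eqref{eqn:HS} we therefore have an isomorphism of $\coho{Q}$-modules
\[
\coho{G;\chi_U} \cong \coho[*-d]{Q;B^{\vee}} \, .
\]
Raising all degrees by $d$ raises the regularity by~$d$. So
$\Reg \coho{G;\chi_U} = d$ by Theorem~\ref{theorem:dual}.

Now let $G_0$ be the kernel of~$\chi_U$. It contains~$U$, and what we have just
proved shows that $\Reg \coho{G_0} = d$. The index of $G_0$ in~$G$ divides
$p-1$, so restriction and transfer make $\coho{G}$ a direct summand of
$\coho{G_0}$ as an $\coho{Q}$-module. Hence $\Reg \coho{G} \leq d$.
\end{proof}

\begin{corollary}
\label{coroll:Lie}
Let $G$ be a compact $p$-adic Lie group of dimension~$d$, and let $\chi$ be the
reduction modulo~$p$ of the determinant of the adjoint representation. Then
$\Reg \coho{G;\chi} = d$ and $\Reg \coho{G} \leq d$. In particular
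Conjecture~\ref{conjecture:Benson} is true.
\end{corollary}

\begin{proof}
The group $G$ has an open normal subgroup $U$ which is a uniform pro-$p$ group
of dimension~$d$. Associated to $U$ is a lattice $\Lambda$ in the Lie algebra
of~$G$ which is stable under the adjoint action, and the Frattini quotient
$U/U^p$ is isomorphic to $\Lambda/p\Lambda$ as a $kG$-module: see
\cite[Chapters 4, 8 and 9]{DDMS}. By a theorem of Lazard
(\cite{Lazard}, see also \cite[\S5]{SyWe}), the ring $\coho{U}$ is the exterior
algebra on $\coho[1]{U} \cong (\Lambda/p\Lambda)^{\vee}$. So $\coho{U}$ is a
Poincar\'e duality algebra with top degree~$d$, and $\chi_U = \chi$. As $U$ is a
pro-$p$ group with $\coho[d+1]{U} = 0$, we have $\cd_p U \leq d$. Now apply
Theorem~\ref{theorem:duality}.
\end{proof}

\section{Degree bounds}
\label{section:degrees}
\noindent
Symonds~\cite{Symonds:Reg} used his regularity theorem to bound the degrees of
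generators and relations for the cohomology of a finite group. The same
deduction is now available for profinite groups.

\begin{corollary}
\label{coroll:degrees}
Let $G$, $U$ and $d$ be as in Theorem~\ref{theorem:duality}, with $d \geq 1$.
Suppose that $G/U$ has a faithful complex representation of dimension
$n \geq 1$. Then $\coho{G}$ has a presentation as a graded commutative algebra
with generators in degrees at most $n^2 + d$ and relations in degrees at most
$2(n^2+d)$.
\end{corollary}

\begin{proof}
Let $\zeta = (c_1,\ldots,c_n)$ be the sequence of mod-$p$ Chern classes of the
representation. By Venkov's theorem $\coho{G/U}$ is finite over $k[\zeta]$, and
so $\coho{G}$ is too. We have $\sigma(\zeta) = \sum_{j=1}^n (2j-1) = n^2$.
By Theorem~\ref{theorem:duality} and Lemma~\ref{lemma:Tor}, the
$k[\zeta]$-module $\coho{G}$ has homogeneous generators
$1 = y_0, y_1, \ldots, y_m$ in degrees at most $n^2+d$, and the module relations
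between them are generated in degrees at most $n^2+d+1$.

Take the $c_j$ and $y_1,\ldots,y_m$ as algebra generators, noting that
$2n \leq n^2 + d$. Impose the module relations, together with one relation for
each product $y_a y_b$ which expresses it as a $k[\zeta]$-linear combination of
$y_0,\ldots,y_m$. The resulting algebra is spanned over $k[\zeta]$ by
$y_0,\ldots,y_m$ and satisfies all the module relations. So it maps
isomorphically onto $\coho{G}$.
\end{proof}

\section{Examples}
\noindent
Let $G = \GL_n(\Zp)$. This group has dimension~$n^2$, and conjugation by any
invertible matrix has determinant one on the Lie algebra. So
$\Reg \coho{G} = n^2$ for every $n$ and every~$p$. For odd~$p$ the kernel of
reduction modulo~$p$ is uniform, and the quotient $\GL_n(\f)$ permutes the
$p^n - 1$ nonzero vectors faithfully. Hence $\coho{G}$ is generated in degrees
at most $(p^n-1)^2 + n^2$. Similarly the Morava stabiliser group of height~$n$,
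which is the group of units of the maximal order in a central division algebra
of dimension $n^2$ over~$\mathbb{Q}_p$, is orientable. Its cohomology ring
therefore has regularity~$n^2$.

For a case which can be checked by hand, let $G$ be the wreath product
$\Zp \wr C_p$, which has dimension~$p$. Here $\coho{G}$ is the cohomology of
$C_p$ with coefficients in the exterior algebra on the regular representation.
The exterior powers of degrees $0$ and $p$ are trivial modules, and the others
are free. So as an $\coho{C_p}$-module, $\coho{G}$ is the direct sum of two free
modules on generators of degrees $0$ and~$p$, and of a finite dimensional module
with top degree $p-1$. Hence $a^0 = a^1 = p-1$, and the regularity is~$p$.

Finally, the inequality in Theorem~\ref{theorem:introLie} can be strict when $G$
is not orientable. Let $p$ be odd and $G = \Zp \rtimes \{\pm 1\}$, so that
$d = 1$ and $\chi$ is the sign character. Then $\coho{G} = k$ has regularity
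zero, whereas $\coho{G;\chi}$ is one copy of $k$ in degree one and has
regularity one.

\end{document}
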